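\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\let\phi\varphi
\newcommand{\lo}[1]{\mathsf{#1}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\SE}{\mathcal{SE}}
\newcommand{\Th}{\mathit{Th}}
\newcommand{\Cn}{\mathit{Cn}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Strong Equivalence and Complexity for Nonmonotonic Modal Logics:\\
K, T, and All Logics between K4 and S5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The construction of McDermott and Doyle turns every modal logic into a nonmonotonic one. The resulting family contains autoepistemic logic and embeds default logic and answer set programming. Tight complexity bounds and characterizations of strong equivalence have been available only for particular members or fragments. In this paper, we settle both questions for finite theories in K, in T, and in each of the continuum many logics between K4 and S5. Nonmonotonic K and T turn out to be EXPTIME-complete. Between K4 and S5, reasoning never leaves the second level of the polynomial hierarchy and strong equivalence is coNP-complete, even if the monotonic logic is undecidable. We also classify the nonmonotonic logics in this interval by two parameters, and show that strong equivalence in each of them is equivalence in an explicit monotonic modal logic. For K and T, no such logic exists.
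\end{abstract}

\section{Introduction}

Nonmonotonic modal logics \cite{MD80,McD82} are among the oldest formalisms for reasoning with incomplete information. They read $\Box\phi$ as ``$\phi$ is known'' and take a monotonic modal logic $S$ as a parameter. The belief states sanctioned by a theory are called its \emph{$S$-expansions}. A set of formulas is an expansion if it consists of exactly what follows in $S$ from the theory and the assumption that nothing outside the set is known. The choice $S=\lo{KD45}$ gives Moore's autoepistemic logic \cite{Moo85,Shv90}, and $\lo{SW5}$ gives its reflexive variant \cite{Sch92b}. The logic $\lo{S4F}$ embeds default logic and answer set programming (ASP) \cite{ST94}, and has recently been applied to reasoning with standpoints \cite{GS25}.

McDermott \cite{McD82} proposed three instances, $\lo{T}$, $\lo{S4}$ and $\lo{S5}$, and showed that the last collapses to monotonic reasoning. Marek, Schwarz, and Truszczy\'nski \cite{MST93} gave decision procedures for the standard instances. They also exhibited several \emph{ranges}, that is, intervals of monotonic logics that yield the same expansions. Existence of an expansion is $\Sigma_2^P$-complete for $\lo{KD45}$ \cite{Got92}, and for $\lo{S4F}$ and $\lo{S4}$ \cite{ST96}. The latter result refuted Gottlob's conjecture that nonmonotonic $\lo{S4}$ is PSPACE-complete like its monotonic base. To our knowledge, no tight bound has since been given for McDermott's remaining logic $\lo{T}$ or for the least normal logic $\lo{K}$, and no bound covers the transitive logics as a class.

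The choice of $S$ also affects which formulas can be exchanged for one another. The default ``conclude $b$ unless $a$ is known'' has two common renderings, following \cite{Gel87} and \cite{Tru91}, respectively:
\begin{align}
\neg\Box a&\to b,\label{eq:one}\\
\Box\neg\Box a&\to b.\label{eq:two}
\end{align}
We will determine in which logics one may replace the other inside any theory. This is the question of \emph{strong equivalence}. It has been answered for ASP \cite{LPV01} and for default logic \cite{Tur01}, and studied algebraically in \cite{Tru06}. The closest result for nonmonotonic modal logics is due to Truszczy\'nski \cite{Tru07}: for the fragment of modal default theories, strong equivalence in nonmonotonic $\lo{S4F}$ is equivalence in monotonic $\lo{S4F}$.

Our approach adapts the \emph{SE-function} that Faber, Morak, and Woltran \cite{FMW19} introduced for epistemic logic programs. They guess the values of the epistemic literals, discard the guesses that cannot be realized, and record a set of simple models for each remaining guess. A context with fresh selector atoms exposes any difference between two such functions, and small witnesses yield the complexity bound. In our setting, guesses already appear in \cite{Shv90}. The main work is to find the models to be recorded. We show that finite, strongly connected Kripke models serve this purpose, and that their size governs the complexity.

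\paragraph{Contributions.} For finite theories and contexts, we obtain the following results.
\begin{itemize}
\item We characterize expansions and strong equivalence by SE-functions for $\lo{K}$, $\lo{KD}$, $\lo{T}$, and every normal logic between $\lo{K4}$ and $\lo{S5}$.
\item We prove that expansion existence, brave and cautious reasoning, and strong equivalence are EXPTIME-complete for $\lo{K}$, $\lo{KD}$, and $\lo{T}$.
\item We give tight bounds for the same problems for every logic between $\lo{K4}$ and $\lo{S5}$. Existence is $\Sigma_2^P$-complete or NP-complete, and strong equivalence is coNP-complete.
\item We determine all ranges of non-collapsing logics in this interval. There are countably many. Each has a greatest element, and this logic captures strong equivalence.
\item Finally, we show that transitivity matters. No modal logic captures strong equivalence in $\lo{K}$ or $\lo{T}$, and weak transitivity already admits continuum many nonmonotonic logics.
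\end{itemize}

\section{Preliminaries}

\paragraph{Modal Logic.} We use standard notions from \cite{BRV01,CZ97}. Formulas are built from a countably infinite set of atoms, the Boolean connectives, and $\Box$, with $\Diamond$ short for $\neg\Box\neg$. A formula without $\Box$ is \emph{objective}. A \emph{theory} is a finite set of formulas. Unless stated otherwise, a \emph{logic} is a normal modal logic contained in $\lo{S5}$. We write $\Gamma\vdash_S\phi$, or $\phi\in\Cn_S(\Gamma)$, if $\phi$ follows from $\Gamma\cup S$ by modus ponens and necessitation.

A Kripke model \emph{satisfies} $\Gamma$ if all members of $\Gamma$ are true at all of its worlds. A frame \emph{validates} $S$ if all models on it satisfy $S$. If $\Delta=\Cn_S(\Gamma)$ is consistent, its \emph{canonical model}, whose worlds are the maximal consistent supersets of $\Delta$, satisfies exactly the formulas in $\Delta$. This model is reflexive if $\lo{T}\subseteq S$ and transitive if $\lo{K4}\subseteq S$.

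A map $f$ between frames is a \emph{p-morphism} if it maps the set of successors of each world $w$ onto the set of successors of $f(w)$. Surjective p-morphisms preserve validity. A p-morphism between models that preserves the atoms in $P$ preserves the truth values of all formulas over $P$.

\paragraph{Expansions.} The following fixed-point condition defines the nonmonotonic logic based on $S$.

\begin{definition}[\cite{McD82,MT93}]
A consistent set $E$ of formulas is an \emph{$S$-expansion} of a theory $A$ if $E=\Cn_S(A\cup\{\neg\Box\phi\mid\phi\notin E\})$.
\end{definition}

A \emph{valuation} is a set of atoms. A \emph{view} is a non-empty set $U$ of valuations such that each valuation outside $U$ falsifies some objective formula that is true throughout $U$. We regard $U$ as a Kripke model in which every world sees every world. We write $\Th(U)$ for the set of formulas it satisfies, and let $N_U=\{\neg\Box\phi\mid\phi\notin\Th(U)\}$. Every expansion is $\Th(U)$ for a unique view $U$ \cite{MT93}, and we then call $U$ itself an expansion.

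For a finite set $P$ of atoms, let $U|P=\{\nu\cap P\mid\nu\in U\}$. The truth of a formula over $P$ at $u\in U$ depends only on $u\cap P$ and $U|P$. A non-empty set $M\subseteq 2^P$ gives rise to the infinite view $\gen{M}=\{\nu\mid\nu\cap P\in M\}$, which we call \emph{generated over $P$}. For $\nu\subseteq P$, let $\chi_\nu$ be the conjunction of literals over $P$ that describes $\nu$, and let $\mu_M=\bigvee_{\nu\in M}\chi_\nu$.

\begin{lemma}\label{lem:basic}
Let $U$ be a view.
\begin{enumerate}
\item[(a)] Consider a model satisfying $N_U$, any set $P$ of atoms, and a set $Z$ of worlds that is closed under successors. Suppose that each world in $Z$ agrees on $P$ with some member of $U$. If $w\in Z$ and $u\in U$ agree on $P$, then the same formulas over $P$ are true at $w$ and at $u$.
\item[(b)] If $U$ satisfies $A$, then $U$ is an $S$-expansion of $A$ iff every objective formula in $\Th(U)$ lies in $\Cn_S(A\cup N_U)$.
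\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on formulas, where only $\Box\phi$ needs attention. If $\phi\in\Th(U)$, then $\phi$ holds throughout $Z$ by the induction hypothesis, so $\Box\phi$ is true at $w$ and $u$. Otherwise $\neg\Box\phi\in N_U$, and $\Box\phi$ is false at both.

(b) The condition is clearly necessary. Let $\Delta=\Cn_S(A\cup N_U)$. As $S\subseteq\lo{S5}$, we have $\Delta\subseteq\Th(U)$. If $\Delta$ contains the objective formulas of $\Th(U)$, then all valuations in its canonical model belong to $U$. Applying (a) to all atoms and all worlds gives $\Th(U)\subseteq\Delta$.
\end{proof}

\paragraph{Layered Models.} Let $\bullet$ be the frame with one irreflexive world, let $\circ_n$ be the \emph{cluster} of $n\geq1$ worlds that all see each other and themselves, and let $\circ=\circ_1$. For a frame $F$ and a view or cluster $U$, the frame $F\odot U$ is their disjoint union with an added edge from every world of $F$ to every world of $U$. A \emph{labeling} $\lambda$ assigns valuations to the worlds of $F$. If $U$ is a view, it yields a model $(F,\lambda)\odot U$, and this model always satisfies $N_U$. The construction comes from Schwarz's minimal model semantics \cite{Sch92a}.

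A \emph{component} is a finite non-empty frame in which each world reaches each world by a path of length at least zero. Let $\calF_S$ be the class of components $F$ such that $F\odot\circ_n$ validates $S$ for all $n$. Thus $\calF_{\lo{K}}$ and $\calF_{\lo{KD}}$ consist of all components, and $\calF_{\lo{T}}$ of the reflexive ones. We will use two simple facts.

First, $F\odot U$ validates $S$ iff $F\odot\circ_n$ does for all finite $n\leq|U|$. Indeed, these frames are p-morphic images of $F\odot U$, and over finitely many atoms we can merge the worlds of $U$ that agree on those atoms. For infinite $U$, the condition therefore says that $F\in\calF_S$.

Second, a p-morphism from $F$ onto $F'$ extends to one from $F\odot U$ onto $F'\odot U$. Every component other than $\bullet$ has $\circ$ as a p-morphic image, so a non-empty $\calF_S$ contains $\bullet$ or $\circ$. We call $S$ \emph{proper} if $\calF_S\neq\emptyset$, and \emph{collapsing} otherwise.

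\begin{definition}
A \emph{blocker} for a theory $A$ and a view $U$ in $S$ is a labeled component $(F,\lambda)$ such that $F\odot U$ validates $S$, the model $(F,\lambda)\odot U$ satisfies $A$, and some label is not in $U$. The logic $S$ is \emph{tame} if, for every theory $A$, each view that satisfies $A$ and has no blocker is an $S$-expansion of $A$.
\end{definition}

In every logic, a view with a blocker is not an expansion, because $(F,\lambda)\odot U$ satisfies $\Cn_S(A\cup N_U)$ but not $\Th(U)$.

\begin{lemma}\label{lem:free}
Let $A$ be a theory over a finite set $P$, and let $U$ be a view that satisfies $A$ and is not generated over $P$. Then $A$ and $U$ have a blocker iff $F\odot U$ validates $S$ for some component $F$. In particular, for proper $S$, all $S$-expansions of $A$ are generated over $P$.
\end{lemma}

\begin{proof}
One direction holds by definition. For the other, we may assume $F\in\{\bullet,\circ\}$. Label its world with some $\nu\notin U$ such that $\nu\cap P\in U|P$. The resulting model satisfies $A$ by Lemma~\ref{lem:basic}(a).
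\end{proof}

Our first theorem underlies the characterizations and upper bounds that follow. It makes no completeness assumption on the transitive logics.

\begin{theorem}\label{thm:tame}
The logics $\lo{K}$, $\lo{KD}$, $\lo{T}$, and all logics between $\lo{K4}$ and $\lo{S5}$ are tame.
\end{theorem}

We prove it in Appendix~\ref{app:tame}.

\section{Strong Equivalence for Nonmonotonic Modal Logics}

This section defines the SE-function of a modal theory and shows that it determines both the expansions of the theory and its behavior in any context. We compare the usual notion of replaceability with one that looks much weaker.

\begin{definition}
Two theories $A$ and $B$ are
\begin{itemize}
\item \emph{strongly $S$-equivalent} if $A\cup C$ and $B\cup C$ have the same $S$-expansions for every theory $C$;
\item \emph{$S$-indistinguishable} if, for every theory $C$ of modal depth at most one, $A\cup C$ has an $S$-expansion exactly when $B\cup C$ has one.
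\end{itemize}
\end{definition}

From now on, $P$ is the set of atoms and $\calE$ the set of subformulas $\Box\phi$ of the theories $A$ and $B$ under consideration. A \emph{guess} is a set $\Phi\subseteq\calE$. The objective formula $\phi^\Phi$ results from $\phi$ by replacing each maximal subformula $\Box\psi$ by $\top$ if it is in $\Phi$, and by $\bot$ otherwise. The \emph{guess of a view} $U$ is $\calE\cap\Th(U)$.

A non-empty set $M\subseteq 2^P$ is \emph{compatible} with $\Phi$ if, for each $\Box\phi\in\calE$, we have $\Box\phi\in\Phi$ iff all members of $M$ satisfy $\phi^\Phi$. By induction on subformulas, $U|P$ is compatible with $\Phi$ iff $\Phi$ is the guess of $U$. In that case, each subformula $\phi$ is equivalent to $\phi^\Phi$ throughout $U$.

\begin{definition}
Let $M_A(\Phi)$ be the set of all $\nu\subseteq P$ that satisfy $\phi^\Phi$ whenever $\phi\in A$ or $\Box\phi\in\Phi$. The guess $\Phi$ is \emph{realizable in $A$} if some subset of $M_A(\Phi)$ is compatible with $\Phi$, or equivalently, if $M_A(\Phi)$ itself is.
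\end{definition}

Truth \emph{under $\Phi$} in a labeled component is defined like ordinary truth, with one change: $\Box\phi$ is true at $w$ iff $\Box\phi\in\Phi$ and $\phi$ is true under $\Phi$ at all successors of $w$.

\begin{definition}
The \emph{SE-function} $\SE_A$ of $A$ in $S$ is defined as follows. If $\Phi$ is not realizable in $A$, then $\SE_A(\Phi)=\emptyset$. Otherwise, $\SE_A(\Phi)$ consists of the valuations in $M_A(\Phi)$ and all labeled components $(F,\lambda)$, with $F\in\calF_S$ and labels in $2^P$, that satisfy $A$ under $\Phi$.
\end{definition}

\begin{example}\label{ex:run}
Let $A$ consist of (\ref{eq:one}) and $B$ of (\ref{eq:two}). For $\Phi=\emptyset$, the two formulas reduce to $b$ and $\top$. This difference is irrelevant, because no set of valuations is compatible with $\emptyset$. The realizable guesses of either theory are $\{\Box a\}$ and $\{\Box\neg\Box a\}$. Under both, $\neg\Box a$ and $\Box\neg\Box a$ have the same value in all valuations and on $\bullet$. However, under $\{\Box a\}$, the component $\circ$ with label $\emptyset$ satisfies $B$ but not $A$. Hence $\SE_A=\SE_B$ iff $\circ\notin\calF_S$.
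\end{example}

The next two lemmas recover models and expansions from the SE-function. In the first, labels are understood to be restricted to $P$ where needed.

\begin{lemma}\label{lem:models}
Let $U$ be a view with guess $\Phi$, and let $F\in\calF_S$. Then (a) $U$ satisfies $A$ iff $U|P\subseteq\SE_A(\Phi)$, and (b) $(F,\lambda)\odot U$ satisfies $A$ iff $U$ does and $(F,\lambda)\in\SE_A(\Phi)$.
\end{lemma}

\begin{proof}
The set $U|P$ is compatible with $\Phi$. So $U$ satisfies $A$ iff $U|P\subseteq M_A(\Phi)$, and this inclusion makes $\Phi$ realizable. This proves (a). Each world of $F$ sees all of $U$, so truth at such a world in $(F,\lambda)\odot U$ is truth under $\Phi$ in $(F,\lambda)$. This proves (b).
\end{proof}

\begin{lemma}\label{lem:exp}
Let $S$ be tame and proper. The $S$-expansions of $A$ are exactly the views $\gen{M_A(\Phi)}$ such that $\Phi$ is realizable in $A$ and all labels of all components in $\SE_A(\Phi)$ belong to $M_A(\Phi)$.
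\end{lemma}

\begin{proof}
By Lemma~\ref{lem:free}, an expansion has the form $\gen{M}$ with $M\subseteq2^P$. Its guess $\Phi$ is realizable, and $M\subseteq M_A(\Phi)$. Suppose that $\nu\in M_A(\Phi)\setminus M$, and label some $F\in\calF_S\cap\{\bullet,\circ\}$ with $\nu$. Since $\nu$ satisfies $\phi^\Phi$ for all $\Box\phi\in\Phi$, an induction shows that a subformula $\psi$ is true under $\Phi$ in $F$ iff $\nu$ satisfies $\psi^\Phi$. So we have a blocker, which is impossible. Thus $M=M_A(\Phi)$.

Conversely, if $\Phi$ is realizable, then $\gen{M_A(\Phi)}$ has guess $\Phi$ and satisfies $A$. By Lemma~\ref{lem:models}, it has a blocker iff some component in $\SE_A(\Phi)$ has a label outside $M_A(\Phi)$. Tameness now gives the claim.
\end{proof}

To expose a difference between SE-functions, we need a context that admits essentially one blocker. We combine the selector atoms of \cite{FMW19} with a description of the edges in the style of frame formulas \cite{Fin74a}. Let $F=(W,R)$ be a component with a labeling $\lambda$ in $2^P$, and let $M\subseteq2^P$ be non-empty. Take fresh atoms $p$ and $y_w$ for $w\in W$, and let $P'$ be $P$ together with these atoms. The theory $C(F,\lambda,M)$ has modal depth one and consists of:
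\begin{enumerate}
\item[(C1)] an objective formula saying that exactly one fresh atom is true;
\item[(C2)] $p\to\mu_M$, and $y_w\to\chi_{\lambda(w)}$ for $w\in W$;
\item[(C3)] $p\to\Box p$, and $\Diamond(p\wedge\chi_\nu)$ for $\nu\in M$;
\item[(C4)] $y_w\to\Box(p\vee\bigvee_{wRv}y_v)$ for $w\in W$, and $y_w\to\Diamond y_v$ whenever $wRv$.
\end{enumerate}

\begin{lemma}\label{lem:context}
Let $C=C(F,\lambda,M)$, and let $U_C$ be the view generated over $P'$ by $\{\nu\cup\{p\}\mid\nu\in M\}$.
\begin{enumerate}
\item[(a)] A view $U$ satisfies $C$ iff $U|P'=U_C|P'$.
\item[(b)] The model $(F,\lambda')\odot U_C$ satisfies $C$, where $\lambda'(w)=\lambda(w)\cup\{y_w\}$.
\item[(c)] If $(G,\kappa)$ is a labeled component with a label outside $U_C$, and $(G,\kappa)\odot U_C$ satisfies $C$, then there is a p-morphism from $G$ onto $F$ that preserves the atoms in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
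In a view satisfying (C3), $p$ is true somewhere and hence everywhere. Then (C1)--(C3) determine the restriction to $P'$. The other direction of (a), and (b), hold by inspection.

For (c), note that $p$ is false at a world whose label is outside $U_C$, by (C1) and (C2). Every world of $G$ reaches this world, so $p$ is false throughout $G$ by (C3). Map each world of $G$ to the unique $w$ such that $y_w$ is true there. This map preserves $P$ by (C2). It is a p-morphism by (C4), since all $y_v$ are false in $U_C$. Its image is non-empty and closed under successors, so it is all of $F$.
\end{proof}

We can now prove the characterization.

\begin{theorem}\label{thm:se}
For a tame logic $S$ and theories $A$ and $B$, the following are equivalent:
\begin{enumerate}
\item $A$ and $B$ are strongly $S$-equivalent;
\item $A$ and $B$ are $S$-indistinguishable;
\item $A$ and $B$ are satisfied by the same views, and by the same models $(F,\lambda)\odot U$ with $F\in\calF_S$;
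\item $\SE_A=\SE_B$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(1) $\Rightarrow$ (2)} holds by definition, and \textbf{(4) $\Rightarrow$ (3)} by Lemma~\ref{lem:models}.

\smallskip\noindent\textbf{(3) $\Rightarrow$ (4).} Let $\Phi$ be realizable in $A$. The view $U=\gen{M_A(\Phi)}$ has guess $\Phi$ and satisfies $A$. So does $(F,\lambda)\odot U$ for each $(F,\lambda)\in\SE_A(\Phi)$. By (3), all these models satisfy $B$, and Lemma~\ref{lem:models} yields $\SE_A(\Phi)\subseteq\SE_B(\Phi)$. The other inclusion is symmetric.

\smallskip\noindent\textbf{(3) $\Rightarrow$ (1).} Let $C$ be a theory. The same views satisfy $A\cup C$ and $B\cup C$; let $U$ be one of them. If $U$ is infinite, then blockers have their frames in $\calF_S$, so both theories have the same blockers by (3). If $U$ is finite, then it is not generated over any finite set, so by Lemma~\ref{lem:free} the existence of a blocker does not depend on the theory. By tameness, $U$ is an expansion of both theories or of neither.

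\smallskip\noindent\textbf{(2) $\Rightarrow$ (3).} Assume that (3) fails. By symmetry, two cases suffice.

\smallskip\noindent\textit{Case 1: some view $U$ satisfies $A$ but not $B$.} Let $M=U|P$ and $C=\{\mu_M\}\cup\{\Diamond\chi_\nu\mid\nu\in M\}$. Every view satisfying $C$ restricts to $M$, so $B\cup C$ has no expansion. The objective formulas of $\Th(\gen{M})$ follow from $\mu_M$, so $\gen{M}$ is an expansion of $A\cup C$ by Lemma~\ref{lem:basic}(b).

\smallskip\noindent\textit{Case 2: the same views satisfy $A$ and $B$, and some $(F,\lambda)\odot U$ with $F\in\calF_S$ satisfies $A$ but not $B$.} Then $S$ is proper, and $U$ satisfies both theories. Restrict $\lambda$ to $P$ and let $C=C(F,\lambda,U|P)$. By Lemmas~\ref{lem:free} and~\ref{lem:context}(a), the only possible expansion of $A\cup C$ is $U_C$. But $(F,\lambda')$ is a blocker by Lemma~\ref{lem:context}(b), so $A\cup C$ has no expansion.

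On the other hand, $U_C$ satisfies $B\cup C$. If it had a blocker for this theory, the p-morphism of Lemma~\ref{lem:context}(c) would show that $(F,\lambda)\odot U$ satisfies $B$. So $U_C$ is an expansion of $B\cup C$, by tameness.
\end{proof}

\begin{example}
By Example~\ref{ex:run}, formulas (\ref{eq:one}) and (\ref{eq:two}) are strongly equivalent in $\lo{KD45}$, but not in $\lo{K}$, $\lo{T}$, or $\lo{S4}$. In $\lo{T}$ and $\lo{S4}$, the context $b\to a$ separates them. Together with (\ref{eq:one}) it derives $a$, and the view of all valuations containing $a$ is an expansion. Together with (\ref{eq:two}) it is satisfied only by views in which $a$ holds throughout, and $\circ$ with label $\emptyset$ blocks all of these.
\end{example}

\section{Complexity of Expansions and Strong Equivalence}

For a fixed logic $S$, we consider strong equivalence and three reasoning tasks: whether $A$ has an expansion (\emph{existence}), and whether $\phi$ belongs to some expansion (\emph{brave reasoning}) or to all expansions (\emph{cautious reasoning}).

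The last two reduce to the first. The expansions of $A\cup\{\neg\Box\phi\}$ are exactly the expansions $U$ of $A$ with $\phi\notin\Th(U)$, because for such views the added formula is already in $N_U$. Likewise, adding $\neg\Box\neg\Box\phi$ selects the expansions that contain $\phi$. Conversely, existence is brave reasoning for $\top$ and the complement of cautious reasoning for $\bot$. It therefore suffices to treat existence and strong equivalence.

We begin with the non-transitive logics. Here we use Pratt's elimination of types \cite{Pra79}, modified so that witnesses must be found within a strongly connected component.

\begin{lemma}\label{lem:types}
Let $S\in\{\lo{K},\lo{KD},\lo{T}\}$, let $\Phi$ be a guess, and let $\Sigma$ be the set of subformulas of $A\cup B$. One can compute in exponential time all sets $s\subseteq\Sigma$ with the following property: $s$ is the set of members of $\Sigma$ true under $\Phi$ at some world of a labeled component that has its frame in $\calF_S$ and satisfies $A$ under $\Phi$.
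\end{lemma}

\begin{proof}
A \emph{type} is a set $s\subseteq\Sigma$ that respects the Boolean connectives and has $A\subseteq s$ and $s\cap\calE\subseteq\Phi$. For $S=\lo{T}$, we also require that $\Box\phi\in s$ implies $\phi\in s$. Draw an edge from $s$ to $t$ if $\phi\in t$ for all $\Box\phi\in s$. A \emph{witness} for $s$ and $\Box\phi\in\Phi\setminus s$ is a successor $t$ of $s$ with $\phi\notin t$ that lies in the same strongly connected component of the current graph as $s$. Delete types that lack a witness until none is left to delete. This takes time polynomial in $2^{|\Sigma|}$.

Take a strongly connected component of the final graph and label each $t$ with $t\cap P$. Its frame is in $\calF_S$. By induction on formulas, the members of $\Sigma$ true at $t$ under $\Phi$ are exactly those in $t$. So every surviving type has the stated property.

Conversely, take a labeled component as in the statement. The sets of formulas true at its worlds are types, and its edges induce edges between them. As long as none of these types has been deleted, they lie in one strongly connected component and supply all of each other's witnesses. Hence none is ever deleted.
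\end{proof}

For the lower bound, we use the following result \cite{Spa93,CL94}: it is EXPTIME-complete to decide whether a formula is \emph{globally satisfiable}, that is, true at all worlds of some non-empty Kripke model.

\begin{theorem}\label{thm:exptime}
For $S\in\{\lo{K},\lo{KD},\lo{T}\}$, existence, brave reasoning, cautious reasoning, and strong equivalence are EXPTIME-complete. Hardness holds for every logic between $\lo{K}$ and $\lo{T}$, already for theories of modal depth one.
\end{theorem}

\begin{proof}
\textbf{Membership.} For each guess $\Phi$, compute $M_A(\Phi)$ and $M_B(\Phi)$, test realizability, and apply Lemma~\ref{lem:types}. By Lemma~\ref{lem:exp}, $A$ has an expansion iff there is a realizable $\Phi$ such that $s\cap P\in M_A(\Phi)$ for all computed sets $s$. Moreover, if $\Phi$ is realizable in $A$, then $\SE_A(\Phi)\subseteq\SE_B(\Phi)$ iff $M_A(\Phi)\subseteq M_B(\Phi)$ and all computed sets include $B$. Testing this in both directions decides strong equivalence, by Theorem~\ref{thm:se}.

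\smallskip\noindent\textbf{Hardness.} Let $\lo{K}\subseteq S\subseteq\lo{T}$, and let $\theta$ be a formula. Take fresh atoms $p$, $e$, and $q_\psi$ for each subformula $\Box\psi$ of $\theta$. Let $\phi^*$ result from $\phi$ by replacing each maximal subformula $\Box\psi$ by $q_\psi$, and write
\[
\boxminus\alpha\;=\;\bigl(e\to\Box(\neg p\wedge\neg e\to\alpha)\bigr)\wedge\bigl(\neg e\to\Box(\neg p\wedge e\to\alpha)\bigr).
\]
The theory $A_\theta$ consists of
\[
\Diamond p,\qquad p\to\Box p,\qquad \neg p\to\theta^*,\qquad \neg p\to(q_\psi\leftrightarrow\boxminus\psi^*),
\]
with one formula of the last kind for each $q_\psi$. It has polynomial size and modal depth one. A view satisfies $A_\theta$ iff $p$ is true throughout it. Let $U_p$ be the view of all valuations containing $p$. By Lemma~\ref{lem:basic}(b), $U_p$ is an $S$-expansion of $A_\theta\cup\{p\}$.

Suppose first that $\theta$ is not globally satisfiable. We claim that $A_\theta\vdash_{\lo{K}}p$. Otherwise, the canonical model of $\Cn_{\lo{K}}(A_\theta)$ has worlds where $p$ is false. Keep only these worlds, and only the edges whose ends disagree on $e$. By induction, a subformula $\phi$ of $\theta$ is true at a world of the new model iff $\phi^*$ was true there before. So the new model satisfies $\theta$, a contradiction. Thus $A_\theta$ and $A_\theta\cup\{p\}$ are strongly $S$-equivalent, and $A_\theta$ has an expansion.

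Now suppose that a model with frame $(W,R)$ satisfies $\theta$. Define a frame $G$ on $W\times\{0,1\}$ with all loops and with edges from $(w,i)$ to $(v,1-i)$ whenever $wRv$. The label $\kappa(w,i)$ contains the atoms of $\theta$ true at $w$, the atoms $q_\psi$ such that $\Box\psi$ is true at $w$, and the atom $e$ if $i=1$. Let $U$ be any view satisfying $A_\theta$. In $(G,\kappa)\odot U$, the operator $\boxminus$ ignores the loops and the edges into $U$, so this model satisfies $A_\theta$. It also satisfies $N_U$, and it satisfies $S$ because it is reflexive. But $p$ is false on $G$, so $U$ is not an expansion. Thus $A_\theta$ has no expansion and is not strongly $S$-equivalent to $A_\theta\cup\{p\}$.

The theorem follows because EXPTIME is closed under complement.
\end{proof}

We turn to logics between $\lo{K4}$ and $\lo{S5}$. A transitive component is $\bullet$ or a cluster, and $\circ_j$ is a p-morphic image of $\circ_k$ for $j\leq k$. Hence $\calF_S$ is determined by two parameters, which we call the \emph{profile} $(\varepsilon,k)$ of $S$. We set $\varepsilon=1$ if $\bullet\in\calF_S$, and $\varepsilon=0$ otherwise. The parameter $k\in\{0,1,\ldots,\omega\}$ is the supremum of the sizes of the clusters in $\calF_S$. The collapsing logics are those with profile $(0,0)$. As in \cite{FMW19,ST96}, polynomially many worlds now suffice.

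\begin{lemma}\label{lem:small}
Let $F$ be $\bullet$ or a cluster, and let $x$ be a world of $(F,\lambda)\odot U$. One can delete worlds other than $x$ so that each of the two layers retains between $1$ and $|\calE|+1$ worlds, and all subformulas of $A\cup B$ keep their truth values at the remaining worlds. The same holds for a view alone.
\end{lemma}

\begin{proof}
Keep $x$ and one world of the other layer. In each layer, and for each $\Box\phi\in\calE$ such that $\phi$ is false somewhere in that layer, keep one world where it is false. Every world sees either all or none of a given layer, so the claim follows by induction on formulas.
\end{proof}

\begin{theorem}\label{thm:transitive}
Let $S$ be any logic between $\lo{K4}$ and $\lo{S5}$. Strong $S$-equivalence is coNP-complete. If $S$ is proper, existence and brave reasoning are $\Sigma_2^P$-complete, and cautious reasoning is $\Pi_2^P$-complete. If $S$ is collapsing, they are NP-complete and coNP-complete, respectively.
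\end{theorem}

\begin{proof}
Membership in $\calF_S$ can be tested in polynomial time, since the profile is fixed.

\smallskip\noindent\textbf{Strong equivalence.} If condition (3) of Theorem~\ref{thm:se} fails, apply Lemma~\ref{lem:small} to a model satisfying just one of the theories, with $x$ a world where the other is violated. This gives a counterexample of polynomial size, whose lower layer, if present, is still in $\calF_S$. It can be guessed and checked in polynomial time. For hardness, an objective theory is strongly equivalent to $\{\bot\}$ iff it is unsatisfiable.

\smallskip\noindent\textbf{Existence for proper $S$.} Guess $\Phi$ and at most $|\calE|+1$ members of $M_A(\Phi)$ that form a set compatible with $\Phi$. By Lemma~\ref{lem:exp}, it remains to verify that no component in $\SE_A(\Phi)$ has a label outside $M_A(\Phi)$. If such a component exists, then Lemma~\ref{lem:small}, applied to its layered model over $\gen{M_A(\Phi)}$, gives one with at most $|\calE|+1$ worlds. Membership in $M_A(\Phi)$ is decidable in polynomial time, so this is a coNP test.

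For hardness, we use a reduction in the style of \cite{Got92}. Given a quantified Boolean formula $\exists\bar a\,\forall\bar b\,\psi$, let $A$ consist of $\Diamond\Box\psi$ and of $\Diamond\ell\to\ell$ for all literals $\ell$ over $\bar a$. A view satisfies $A$ iff its members satisfy $\psi$ and all agree on $\bar a$.

Suppose that an assignment $\alpha$ to $\bar a$ makes $\psi$ valid, and let $U$ be the view of all valuations extending $\alpha$. Then $\Diamond\ell\in N_U$ for each literal $\ell$ of $\alpha$, so $U$ is an expansion by Lemma~\ref{lem:basic}(b). Conversely, let $U$ be an expansion whose members extend $\alpha$. If some $\nu$ extending $\alpha$ falsified $\psi$, then $\bullet$ or $\circ$ with label $\nu$ would be a blocker. So $\alpha$ makes $\psi$ valid.

\smallskip\noindent\textbf{Existence for collapsing $S$.} Infinite views have no blockers. So $\gen{U|P}$ is an expansion of $A$ whenever $U$ satisfies $A$, and existence is the NP-complete satisfiability problem of $\lo{S5}$ \cite{Lad77}.
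\end{proof}

There are continuum many logics between $\lo{S4}$ and $\lo{S5}$ \cite{CZ97}, so all but countably many of the monotonic logics covered by Theorem~\ref{thm:transitive} are undecidable.

\section{Case Studies}

We now use the characterization to compare different nonmonotonic logics, and to ask when strong equivalence is itself equivalence in a monotonic logic.

\subsection{Ranges above K4}

For a profile $(\varepsilon,k)$, let $L_{\varepsilon,k}$ be the set of formulas valid on the following frames, for all $n$: the cluster $\circ_n$, the frames $\circ_j\odot\circ_n$ with $1\leq j\leq k$, and, if $\varepsilon=1$, the frame $\bullet\odot\circ_n$. Two theories are \emph{interderivable} in a logic $L$ if they have the same closure under $\vdash_L$.

\begin{theorem}\label{thm:ranges}
Let $S$ and $S'$ be logics between $\lo{K4}$ and $\lo{S5}$, and let $S$ have profile $(\varepsilon,k)$.
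\begin{enumerate}
\item[(a)] $L_{\varepsilon,k}$ is the greatest logic between $\lo{K4}$ and $\lo{S5}$ with profile $(\varepsilon,k)$.
\item[(b)] If $S$ is proper, then $S$ and $S'$ give the same expansions for all theories iff they have the same profile.
\item[(c)] Two theories are strongly $S$-equivalent iff they are interderivable in $L_{\varepsilon,k}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Every logic with this profile is valid on the listed frames, so it is contained in $L_{\varepsilon,k}$. It remains to show that $L_{\varepsilon,k}$ admits no further components. If $\varepsilon=0$, it contains $\Box q\to q$, which excludes $\bullet$. If $k$ is finite, consider
\[
\Diamond\Box q\wedge\bigwedge_{i=0}^{k}\Diamond\Bigl(\neg q\wedge r_i\wedge\bigwedge_{j\neq i}\neg r_j\Bigr).
\]
The first conjunct forces $q$ to hold throughout the top cluster, and the others demand $k+1$ distinct successors outside it. So the negation of this formula belongs to $L_{\varepsilon,k}$ but is not valid on $\circ_{k+1}\odot\circ_n$.

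(b) Equal profiles give equal expansions by Lemma~\ref{lem:exp}. Otherwise, some component $F$ belongs to exactly one of $\calF_S$ and $\calF_{S'}$. Take $P=\emptyset$, empty labels, and $C=C(F,\lambda,\{\emptyset\})$. In the logic that admits $F$, the view $U_C$ has a blocker by Lemma~\ref{lem:context}(b). In the other logic it has none, since by Lemma~\ref{lem:context}(c) the frame of a blocker would have $F$ as a p-morphic image. So $U_C$ is an expansion of $C$ in exactly one of the logics.

(c) Let $\alpha=\bigwedge A$. For $L\supseteq\lo{K4}$, we have $A\vdash_L\phi$ iff $\alpha\wedge\Box\alpha\to\phi$ is in $L$ \cite{CZ97}. The listed frames are transitive and closed under point-generated subframes. Hence $A\vdash_{L_{\varepsilon,k}}\phi$ iff every model on one of them that satisfies $A$ also satisfies $\phi$. Up to merging worlds of the top cluster that agree on $P$, these are the models in condition (3) of Theorem~\ref{thm:se}.
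\end{proof}

The usual completeness theorems \cite{Seg71} identify $L_{\varepsilon,k}$ for the familiar logics:
\begin{center}
\begin{tabular}{lll}
\hline
$S$ & profile & strong equivalence is captured by\\
\hline
$\lo{K4}$, $\lo{KD4}$ & $(1,\omega)$ & $\lo{KD45}\cap\lo{S4F}$\\
$\lo{S4}$, $\lo{S4.2}$, $\lo{S4.3}$, $\lo{S4F}$ & $(0,\omega)$ & $\lo{S4F}$\\
$\lo{K45}$, $\lo{KD45}$ & $(1,0)$ & $\lo{KD45}$\\
$\lo{SW5}$ & $(0,1)$ & $\lo{SW5}$\\
$\lo{S5}$ & $(0,0)$ & $\lo{S5}$\\
\hline
\end{tabular}
\end{center}
The agreement of $\lo{S4}$ with $\lo{S4F}$ on finite theories, and of $\lo{K45}$ with $\lo{KD45}$, was known \cite{ST94,ST96,MST93}. For finite theories, the second row extends the result of \cite{Tru07} from modal defaults to arbitrary formulas.

\subsection{Dropping Transitivity}

Neither the monotonic description of strong equivalence nor the countable classification extends to all normal logics.

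\begin{theorem}\label{thm:nologic}
For $S\in\{\lo{K},\lo{KD},\lo{T}\}$, there is no normal modal logic $L$ such that two theories are strongly $S$-equivalent iff they are interderivable in $L$.
\end{theorem}

\begin{proof}
Let $A=\{\Diamond p,\ p\to\Box p,\ \Diamond q,\ q\to\Box q\}$ and $B=A\cup\{\Box(p\to q)\vee\Box(q\to p)\}$. In a view satisfying $A$, both atoms are true throughout. If $F$ is a component and $(F,\lambda)\odot U$ satisfies $A$, then each of the two atoms is moreover true at all worlds of $F$ or at none. So one of $p\to q$ and $q\to p$ holds everywhere. By Theorem~\ref{thm:se}, $A$ and $B$ are strongly $S$-equivalent.

Let $G$ be the reflexive frame with a root labeled $\emptyset$ and two further worlds, labeled $\{p\}$ and $\{q\}$, that are seen by the root. Call this labeling $\kappa$, and let $U$ consist of the valuations containing $p$ and $q$. Then $(G,\kappa)\odot U$ satisfies $A$ but not $B$. Suppose that $L$ is as in the statement. We show that this model satisfies $L$, so that $A$ and $B$ are not interderivable in $L$, a contradiction.

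Let $\phi\in L$ have modal depth $d$. Define $F$ on $G\times\{0,\ldots,d\}$ with all loops, edges from $(x,i)$ to $(y,i+1)$ whenever $x$ sees $y$ in $G$, and edges from each $(x,d)$ to all worlds. Let $\lambda(x,i)=\kappa(x)$. This is a reflexive component. Since $\{\phi\}$ is strongly $S$-equivalent to $\emptyset$, the model $(F,\lambda)\odot U$ satisfies $\phi$ by Theorem~\ref{thm:se}. As $G$ is reflexive, an induction shows that $(x,i)$ in this model and $x$ in $(G,\kappa)\odot U$ agree on formulas of depth at most $d-i$. Taking $i=0$, we see that $(G,\kappa)\odot U$ satisfies $\phi$.
\end{proof}

The logic $\lo{wK4}$ of \emph{weak transitivity} is axiomatized by $p\wedge\Box p\to\Box\Box p$. It requires $xRz$ whenever $xRyRz$ and $x\neq z$.

\begin{proposition}
The logics between $\lo{wK4}$ and $\lo{S5}$ yield continuum many different nonmonotonic logics on finite theories. For some of them, existence is undecidable.
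\end{proposition}

\begin{proof}
For $n\geq2$, let $D_n$ be the component with $n$ worlds, each of which sees exactly the others. For $X\subseteq\{2,3,\ldots\}$, let $S_X$ be the logic of all frames $\circ_m$ and $D_j\odot\circ_m$ with $j\in X$. It lies between $\lo{wK4}$ and $\lo{S5}$. Take $P=\emptyset$, empty labels, and $C=C(D_n,\lambda,\{\emptyset\})$. Both claims follow once we show that $C$ has an $S_X$-expansion iff $n\notin X$.

If $n\in X$, then $S_X$ is proper. By Lemmas~\ref{lem:free} and~\ref{lem:context}, the only candidate is $U_C$, and it has a blocker.

Let $n\notin X$ and $\gamma=\bigwedge C$. Suppose that $\gamma\wedge\Box\gamma\wedge\neg p$ is true at a world $x$ of a model on one of the defining frames. By Lemma~\ref{lem:context}(a), $x$ is not in the top cluster. So $x$ lies in some $D_j$ with $j\in X$ and sees all other worlds, and the model satisfies $C$. Lemma~\ref{lem:context}(a) and (c) give a p-morphism from $D_j$ onto $D_n$. It is injective, because two worlds with the same image would produce a loop. Hence $j=n$, a contradiction. Thus $\gamma\wedge\Box\gamma\to p$ is in $S_X$, and $C\vdash_{S_X}p$. By (C1) and Lemma~\ref{lem:basic}(b), $U_C$ is an expansion.
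\end{proof}

\section{Conclusions}

We have described the nonmonotonic logics based on $\lo{K}$, $\lo{KD}$, $\lo{T}$, and all logics between $\lo{K4}$ and $\lo{S5}$ in terms of SE-functions. The only feature of the monotonic logic that enters this description is the class of components it admits below a cluster. Transitive components are clusters or single points, which leads to two parameters, small witnesses, and low complexity. Arbitrary components lead to EXPTIME-completeness. Unless PSPACE equals EXPTIME, nonmonotonic $\lo{K}$ and $\lo{T}$ are therefore harder than deciding theoremhood in their monotonic bases, in contrast to $\lo{S4}$.

For the two renderings (\ref{eq:one}) and (\ref{eq:two}) of a default, the answer is that they are interchangeable in a tame logic exactly when it does not admit a reflexive point below every cluster. Autoepistemic logic meets this condition, while $\lo{T}$, $\lo{S4}$, $\lo{S4F}$, and $\lo{SW5}$ do not.

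Our results concern finite theories and normal logics. Infinite contexts and subnormal logics remain to be studied. It would also be useful to know which further non-transitive logics are tame, since Theorem~\ref{thm:se} applies to all of them.

\appendix
\section{Proof of Theorem~\ref{thm:tame}}\label{app:tame}

Let $U$ be a view that satisfies $A$ but is not an $S$-expansion of $A$. We construct a blocker. The set $\Delta=\Cn_S(A\cup N_U)$ is contained in $\Th(U)$ and hence consistent. By Lemma~\ref{lem:basic}(b), some objective formula in $\Th(U)$ is not in $\Delta$. In this proof, let $P$ be a finite set containing the atoms of this formula and those of $A$. Put $M=U|P$ and $\mu=\mu_M$. Since $\mu$ implies that formula, $\mu\notin\Delta$.

Consider the canonical model of $\Delta$, with relation $R$. It satisfies $S$, $A$, and $N_U$, and $\mu$ is false at some world. For a world $w$ and a finite set $Q$ of atoms, $w|Q$ denotes the set of atoms of $Q$ true at $w$.

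\paragraph{Logics between K4 and S5.} The argument is related to the analysis of the top layers of transitive canonical models in \cite{Fin74b}. Call a world \emph{good} if $\gamma=\mu\wedge\Box\mu$ is true at it, and \emph{bad} otherwise. Bad worlds exist, and by transitivity all successors of good worlds are good. Let
\[
D(w)=\{\,v|P\;\mid\; wRv\text{ and }v\text{ is bad}\,\}.
\]
If $wRv$, then $D(v)\subseteq D(w)$. Choose a bad world $w$ for which $D=D(w)$ is minimal among bad worlds. Then $D(v)=D$ for every bad successor $v$ of $w$.

\smallskip\noindent\textit{Case 1: $D=\emptyset$.} Let $F=\bullet$ with label $w|P$, and let $Z$ consist of $w$ and its successors. All successors of $w$ are good, so $\Box\mu$ is true at $w$. As $w$ is bad, $\mu$ is false there, and the label is not in $M$. Let $f$ map $w$, the only bad world in $Z$, to the world of $F$.

\smallskip\noindent\textit{Case 2: $D\neq\emptyset$.} Let $F$ be the cluster on $D$, with each world labeled by itself, and let $Z$ be the set of successors of $w$. A bad world in $Z$ falsifies $\mu$ or sees a world that does, and the latter is again a bad world in $Z$. So some label is not in $M$. Let $f(v)=v|P$ for bad $v\in Z$.

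\smallskip
In both cases, $Z$ is closed under successors. Fix a finite set $Q\supseteq P$ and extend $f$ to the good worlds $v\in Z$ as follows. If $v|Q\in U|Q$, let $f(v)=v|Q$. Otherwise, let $f(v)$ be a member of $U|Q$ that agrees with $v$ on $P$, chosen as a function of $v|P$. Such a member exists because $\mu$ is true at $v$.

We claim that $f$ is a p-morphism from $Z$ onto $F\odot(U|Q)$, where $U|Q$ is regarded as a cluster. Edges are preserved, since good worlds see only good worlds, and edges between bad worlds of $Z$ occur only in Case~2. For each $\nu\in U|Q$, the formula $\gamma\wedge\chi_\nu$ is true somewhere in $U$, so $\Diamond(\gamma\wedge\chi_\nu)\in N_U$. Hence every world has a good successor that is mapped to $\nu$. In Case~2, every bad $v\in Z$ has $D(v)=D$, so it has a successor mapped to any given world of $F$. Since $Z$ contains a bad world, $f$ is onto. This proves the claim.

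The preimage under $f$ of each world is defined within $Z$ by a Boolean combination of $\gamma$ and atoms of $Q$. Suppose that some $\phi\in S$ were false at a world of a model on $F\odot(U|Q)$. Substitute for each atom of $\phi$ the disjunction of the defining formulas of the worlds where that atom is true. The resulting member of $S$ would be false at a world of $Z$, which is impossible. So $F\odot(U|Q)$ validates $S$.

As $Q$ grows, the size of $U|Q$ reaches $|U|$ if $U$ is finite and is unbounded otherwise. Therefore $F\odot U$ validates $S$. Finally, $f$ preserves the atoms in $P$, so the layered model over $U$ satisfies $A$. A label outside $M$ is outside $U$, and we have a blocker.

\paragraph{The Logics K, KD, and T.} We start with a filtration. Let $\Sigma$ consist of $P$ and the subformulas of $A$. Let $G$ be the finite frame whose worlds are the sets $w\cap\Sigma$, for worlds $w$ of the canonical model, with an edge from $s$ to $t$ if $\phi\in t$ for all $\Box\phi\in s$. If $wRv$, there is an edge from $w\cap\Sigma$ to $v\cap\Sigma$. In particular, $G$ is reflexive if $S=\lo{T}$. Let $\kappa(s)=s\cap P$.

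In $(G,\kappa)\odot U$, a formula of $\Sigma$ is true at $s$ iff it belongs to $s$. This follows by induction. If $\Box\phi\in s$, then $\neg\Box\phi\notin N_U$, so $\phi$ holds throughout $U$; it also holds at all successors of $s$ in $G$. If $\Box\phi\notin s=w\cap\Sigma$, then $\phi\notin v$ for some $v$ with $wRv$, so $\phi$ is false at the successor $v\cap\Sigma$. Hence the model satisfies $A$.

Now call $s\in G$ \emph{bad} if it reaches, in zero or more steps, a world of $G$ whose label is not in $M$. Bad worlds exist. Choose a bad $s$ for which the set $W$ of bad worlds reachable from $s$ is minimal, and let $F$ be the restriction of $G$ to $W$. By minimality, each world of $W$ reaches all of $W$. A path between worlds of $W$ passes only through bad worlds reachable from $s$, so it stays in $W$. Thus $F$ is a component, and it contains a world whose label is not in $M$.

Every successor in $G$ of a world of $W$ is in $W$ or is not bad. The worlds of $G$ that are not bad, together with $U$, form a set as in Lemma~\ref{lem:basic}(a). So each of them agrees with some world of $U$ on all formulas over $P$. Since the worlds of $W$ see all of $U$, deleting $G\setminus W$ changes no truth value of a formula over $P$ on $W$. Therefore $(F,\kappa)\odot U$ satisfies $A$. The frame $F\odot U$ is serial, and it is reflexive if $S=\lo{T}$. It thus validates $S$, and $(F,\kappa)$ is a blocker.\qed

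\end{document}
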